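# Infinitesimal Torelli for elliptic surfaces via vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the infinitesimal Torelli theorems of Saito and Kloosterman for elliptic surfaces without multiple fibres. If the canonical system has no base points, a first-order deformation with constant periods is trivial near every fibre. It is therefore a class on the base curve, where Serre duality decides whether it vanishes. The proof covers both constant and nonconstant $j$-invariant and uses only textbook facts about elliptic surfaces. The same method settles the case of a canonical system with a fixed fibre and $\chi(\mathcal O_X)=1$.

## 1. Introduction

Let $\pi:X\to C$ be a relatively minimal elliptic fibration without multiple fibres, where $X$ is a compact connected complex surface and $C$ has genus $g$. We do not assume that $X$ is Kähler or that $\pi$ has a section. Put

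$$L=(R^1\pi_*\mathcal O_X)^{-1},\qquad d=\deg L,\qquad M=K_C\otimes L.$$

Let $\Delta$ be the reduced divisor of points of $C$ with singular fibre, and let $s=\deg\Delta$. The surface $X$ *satisfies infinitesimal Torelli* if the map

$$\delta:H^1(X,T_X)\longrightarrow \operatorname{Hom}\big(H^0(X,K_X),H^1(X,\Omega^1_X)\big)$$

given by cup product and contraction is injective.

**Theorem A.** *Suppose that the $j$-invariant is nonconstant, and that $h^0(L)=0$ if $d=1$. Then $\delta$ is injective.*

**Theorem B.** *Suppose that the $j$-invariant is constant, that $d\ge2$ if $g=0$, and that $b_1(X)$ is even if $L\cong\mathcal O_C$. Then $\delta$ is injective if and only if the multiplication map*

$$\mu:H^0(K_C\otimes L)\otimes H^0(K_C\otimes L^{-1}(\Delta))\longrightarrow H^0(K_C^2(\Delta))$$

*is surjective.*

These statements contain the two main theorems of Kloosterman [Kl2, Theorems 1.1 and 1.2]. Theorem B is slightly stronger than his, which also assumes that $d>2$ if $g=0$ and that $h^0(L)=0$ if $d=1$.

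### Previous proofs

The case $g=0$ was treated by Kiĭ [Ki] and Kloosterman [Kl1], using the criteria of [Ki] and [LWP]. For arbitrary $g$ there are two known approaches.

* Saito [Sa] studies the transpose of $\delta$ through the Leray spectral sequence. This requires a description of $\pi_*\Omega^1_X$ and $R^1\pi_*\Omega^1_X$, including the torsion of the latter. Ikeda [Ik] found a counterexample to the original statement, but the argument is valid when $K_X$ is base point free. Lü, Sun and Zuo [LSZ, §3.1] give a condensed version for nonconstant $j$ and $d\geq 2$, quoting Saito's results on the singular fibres.
* Kloosterman [Kl2] uses Green's Koszul-cohomological criterion and Green's duality theorem [Gr], and quotes the description of $\pi_*\Omega^1_X$. For constant $j$ he also needs a long exact sequence in Koszul cohomology. Fibre bundles require a separate proof along Saito's lines.

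### What is new

We keep Saito's idea of using the Leray sequence, but apply it to $\ker\delta$ itself. Three observations then shorten the proof.

1. A class killed by a $2$-form vanishes wherever that form is nonzero. So we need to know nothing about $R^1\pi_*T_X$, and we need no Koszul cohomology.
2. For constant $j$, the sheaf $\pi_*T_X$ is a direct sum of two line bundles. On one summand $\delta$ is the Serre duality isomorphism, and on the other it is the transpose of $\mu$.
3. In Theorem B, surjectivity of $\mu$ already forces $K_X$ to be base point free. So fibre bundles need no separate proof, and the hypothesis on $d=1$ can be dropped.

Lemma 2 below is equivalent to the known description of $\pi_*\Omega^1_X$ ([Sa], [Kl2, Proposition 2.2]). We prove it in full, without going through the fibre types one by one.

Sections 2–4 contain the complete proof of Theorems A and B. Section 5 is not needed for them. It treats the case left open by Theorem A.

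### Standard facts

Besides the Leray sequence, Riemann–Roch and Serre duality, the proof uses the following.

**(S1)** One has $\pi_*\mathcal O_X=\mathcal O_C$ and $K_X\cong\pi^*M$ [BHPV, V.12].

**(S2)** Over a small disc with coordinate $t$ centred at any $p\in C$, the map $\pi$ has a section, and $X$ is the minimal resolution of a Weierstrass model

$$y^2=x^3+A(t)x+B(t),\qquad \operatorname{ord}_pA<4\ \text{ or }\ \operatorname{ord}_pB<6,$$

whose singularities are rational double points. With $D=4A^3+27B^2$, one has $j=6912A^3/D$. The number $n_p=\operatorname{ord}_pD$ is the Euler number of the fibre. It is positive exactly when $p\in\Delta$, and $\sum_p n_p=12d$. See [BHPV, V.7–V.12] and [Mi, Lectures II–IV].

**(S3)** If $b_1(X)$ is even, then $h^0(\Omega^1_X)=h^1(\mathcal O_X)$ [BHPV, IV.2]. We use this only when $L$ is trivial.

## 2. Reduction to the base curve

Let $N$ be a line bundle on $C$, and let $\mathcal F$ be a coherent sheaf on $C$ or on $X$. Define

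$$Z_N(\mathcal F)=\{\xi\in H^1(\mathcal F):\ \sigma\xi=0\text{ for all }\sigma\in H^0(C,N)\}.$$

Here $\sigma\xi$ lies in $H^1(C,\mathcal F\otimes N)$ or in $H^1(X,\mathcal F\otimes\pi^*N)$, respectively. Contraction $T_X\otimes K_X\to\Omega^1_X$ is an isomorphism, so (S1) gives

$$\ker\delta=Z_M(T_X).\tag{1}$$

**Lemma 1.** *For a coherent sheaf $\mathcal F$ on $X$ we have $Z_N(\pi_*\mathcal F)\subseteq Z_N(\mathcal F)$, with equality if $N$ is base point free.*

*Proof.* The Leray sequence

$$0\to H^1(C,\pi_*\mathcal F)\to H^1(X,\mathcal F)\to H^0(C,R^1\pi_*\mathcal F)$$

is natural in $\mathcal F$. Comparing it with the sequence for $\mathcal F\otimes\pi^*N$ and using the projection formula, we get

$$Z_N(\pi_*\mathcal F)=Z_N(\mathcal F)\cap H^1(C,\pi_*\mathcal F).$$

Suppose that $N$ is base point free, and let $\xi\in Z_N(\mathcal F)$. Given $p\in C$, choose $\sigma\in H^0(N)$ with no zero on a neighbourhood $U$ of $p$. On $\pi^{-1}(U)$, multiplication by $\sigma$ is an isomorphism of sheaves, so $\xi$ restricts to zero there. Hence $\xi$ maps to zero in $H^0(C,R^1\pi_*\mathcal F)$, and so lies in $H^1(C,\pi_*\mathcal F)$. ∎

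For a line bundle $E$ on $C$, Serre duality gives

$$Z_N(E)^*=\operatorname{coker}\Big(H^0(N)\otimes H^0(K_C\otimes E^{-1}\otimes N^{-1})\to H^0(K_C\otimes E^{-1})\Big).\tag{2}$$

Take $N=M$. For $E=L^{-1}$ the map in (2) is the isomorphism $H^0(M)\otimes H^0(\mathcal O_C)\to H^0(M)$. For $E=T_C(-\Delta)$ it is $\mu$. Therefore

$$Z_M(L^{-1})=0,\qquad Z_M(T_C(-\Delta))=(\operatorname{coker}\mu)^*.\tag{3}$$

## 3. Vector fields near a fibre

The differential of $\pi$ induces a map $\rho:\pi_*T_X\to\pi_*\pi^*T_C=T_C$.

**Lemma 2.** *The kernel of $\rho$ is isomorphic to $L^{-1}$. If $j$ is nonconstant, then $\rho=0$. If $j$ is constant, then the image of $\rho$ is $T_C(-\Delta)$, and $n_p\le10$ for all $p$.*

*Proof.* We work over a disc as in (S2), with a section $e$.

*The kernel.* For a vector field $v$ and a $2$-form $\omega$ we have $\iota_v\omega\wedge dt=-v(t)\,\omega$. So contraction identifies $(\ker\rho)\otimes M$ with the subsheaf of $\pi_*\Omega^1_X$ consisting of the forms $\alpha$ with $\alpha\wedge dt=0$.

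Away from the singular fibres, such a form is $f\,dt$ with $f$ holomorphic, and hence constant on fibres. Thus $\alpha=\pi^*e^*\alpha$ on a dense open set, and so everywhere. Conversely, every form pulled back from $C$ satisfies $\alpha\wedge dt=0$. Hence $(\ker\rho)\otimes M\cong K_C$, that is, $\ker\rho\cong L^{-1}$.

*An upper bound for the image.* Suppose that $\rho(v)$ does not vanish at $p$. Then $\pi$ is a submersion along the fibre over $p$, so $p\notin\Delta$. Moreover, since $\pi$ is proper, the flow of $v$ maps this fibre isomorphically onto all nearby fibres, so $j$ is constant. Thus the image of $\rho$ always lies in $T_C(-\Delta)$, and it is zero if $j$ is nonconstant.

*The image for constant $j$.* Put $n=n_p$. After shrinking the disc, write $D=u^{12}t^n$ with $u$ a unit. Replacing $(x,y)$ by $(u^2x,u^3y)$, we may assume that $D=t^n$. Since $j$ is constant, $A^3$ and $B^2$ are then constant multiples of $t^n$. The equation becomes

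$$y^2=x^3+a\,t^{n/3}x+b\,t^{n/2},\qquad (a,b)\in\mathbf C^2\setminus\{0\},$$

where $a=0$ unless $3\mid n$, and $b=0$ unless $2\mid n$. In particular $n\ne11$. Since (S2) gives $n<12$, we have $n\leq 10$.

If $p\notin\Delta$, then $n=0$, the family is a product, and $\partial_t$ lifts to $X$. If $p\in\Delta$, we use the flow

$$(t,x,y)\longmapsto\big(\exp(\lambda)\,t,\ \exp(n\lambda/6)\,x,\ \exp(n\lambda/4)\,y\big),$$

which preserves the Weierstrass model. The minimal resolution of rational double points is obtained by repeatedly blowing up isolated singular points. A flow fixes such points, so it lifts to each blow-up, and finally to $X$. Its generator is a holomorphic lift of $t\partial_t$. In both cases a local generator of $T_C(-\Delta)$ lies in the image of $\rho$. ∎

## 4. Proof of the theorems

**Proof of Theorem A.** Since $j$ has a pole, there is a singular fibre, so $d\ge1$. For $q\in C$ we have $h^1(M(-q))=h^0(L^{-1}(q))$. This is zero unless $L\cong\mathcal O_C(q)$, which the hypothesis excludes. So $M$ is base point free. By (1), Lemma 1, Lemma 2 and (3),

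$$\ker\delta=Z_M(T_X)=Z_M(\pi_*T_X)\cong Z_M(L^{-1})=0.\qquad∎$$

**Proof of Theorem B.** Lemma 2 and (S2) give $s\le12d\le10s$. So either $s=d=0$ or $s>d\ge1$. Lemma 2 also gives an exact sequence

$$0\to L^{-1}\to\pi_*T_X\to T_C(-\Delta)\to0.\tag{4}$$

We claim that (4) splits. Its class lies in $H^1(K_C\otimes L^{-1}(\Delta))=H^0(L(-\Delta))^*$, which vanishes for degree reasons unless $s=0$ and $L\cong\mathcal O_C$. In that case, tensoring (4) with $M$ gives

$$0\to K_C\to\pi_*\Omega^1_X\to\mathcal O_C\to0.$$

By (S3) and the Leray sequence, $h^0(\Omega^1_X)=h^1(\mathcal O_X)=g+h^0(L^{-1})=g+1$. So the section $1$ of $\mathcal O_C$ lifts, which proves the claim.

Now (3), the splitting, Lemma 1 and (1) give

$$(\operatorname{coker}\mu)^*\cong Z_M(\pi_*T_X)\subseteq\ker\delta.\tag{5}$$

If $M$ is base point free, the inclusion is an equality and we are done.

Suppose instead that all sections of $M$ vanish at some point $q$. Then $g\ge1$, because for $g=0$ we have $\deg M=d-2\ge0$. Since $s\neq1$, the bundle $K_C^2(\Delta)$ is either trivial or of degree at least $2g$, so it is base point free. But every section in the image of $\mu$ vanishes at $q$. Thus $\mu$ is not surjective, and by (5) $\delta$ is not injective. The equivalence therefore holds in this case too. ∎

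We also recover the numerical statement in the abstract of [Kl2].

**Corollary.** *If $j$ is constant and $d\ge6$, that is, the Euler number of $X$ is at least $72$, then $\delta$ is injective.*

*Proof.* We have $s\ge6d/5>d+1$. So the two line bundles in the source of $\mu$ have degrees at least $2g+1$ and $2g$, respectively. Multiplication of sections is surjective for any two line bundles satisfying these bounds [Mu, Theorem 6]. ∎

## 5. Complement: a fixed fibre in the canonical system

Suppose that $g\ge1$, $d=1$ and $h^0(L)>0$. Then $L\cong\mathcal O_C(p)$ for a unique point $p$, and the fibre $F=\pi^*p$ is the fixed part of $|K_X|$.

Kloosterman conjectured that $\delta$ is never injective in this situation [Kl2, Conjecture 6.1]. The last paragraph of the proof of Theorem B proves this for constant $j$. For nonconstant $j$ and $g=1$, Engel, Greer and Ward [EGW] disproved the conjecture. Greer and Zhang [GZ, Lemma 7.1] then gave a criterion, for $g=1$ and surfaces with a section, in terms of the Kodaira–Spencer map at $F$. Our two lemmas give the answer for every genus and every type of fibre.

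**Theorem C.** *Suppose that $j$ is nonconstant, $g\ge1$ and $L\cong\mathcal O_C(p)$. Then*

$$\dim\ker\delta=h^0(F,T_X|_F)-1.$$

*The map $\delta$ is injective if and only if either $F$ is of type $I_1$, or $F$ is smooth and the Kodaira–Spencer class of $\pi$ at $p$ is nonzero.*

*Proof.* Let $\sigma$ be a nonzero section of $L$. By Riemann–Roch, $H^0(M)=\sigma\cdot H^0(K_C)$. So $\xi\in\ker\delta$ if and only if $\sigma\xi\in Z_{K_C}(T_X(F))$.

The bundle $K_C$ is base point free, and $\pi_*(T_X(F))\cong\mathcal O_C$ by Lemma 2. Lemma 1 and (2) therefore give $Z_{K_C}(T_X(F))\cong Z_{K_C}(\mathcal O_C)=0$. Hence $\ker\delta$ is the kernel of $\sigma:H^1(T_X)\to H^1(T_X(F))$.

Since $\mathcal O_F(F)$ is trivial, there is an exact sequence

$$0\to T_X\xrightarrow{\ \sigma\ }T_X(F)\to T_X|_F\to0.$$

Here $h^0(T_X)=h^0(L^{-1})=0$ and $h^0(T_X(F))=h^0(\mathcal O_C)=1$, which gives the formula. It remains to decide when $h^0(T_X|_F)=1$.

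*Suppose that $F$ is smooth.* The connecting map of $0\to T_F\to T_X|_F\to\mathcal O_F\to0$ sends $1$ to the Kodaira–Spencer class. So $h^0(T_X|_F)$ is $1$ if this class is nonzero, and $2$ otherwise.

*Suppose that $F$ is irreducible and singular.* For $v\in H^0(T_X|_F)$, the function $dt(v)$ is constant on $F$ and vanishes at the singular point. So $H^0(T_X|_F)$ is the space of global derivations of $\mathcal O_F$, which is the Lie algebra of $\operatorname{Aut}(F)$. This group consists of the automorphisms of the normalisation $\mathbf P^1$ that preserve the preimage of the singular point. It has dimension $1$ for a node and $2$ for a cusp.

*Suppose that $F$ is reducible.* Its reduced components $F_1,\dots,F_r$ are smooth rational curves. The restriction map $\Omega^1_X|_F\to\bigoplus_i\Omega^1_{F_i}$ is surjective outside a finite set. Since $F$ is a curve, it is therefore surjective on $H^1$. The dualising sheaf $K_X(F)|_F$ is trivial, so Serre duality gives $h^0(T_X|_F)=h^1(\Omega^1_X|_F)\ge r\ge2$. ∎

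**Example.** The conjecture fails in every genus $g\geq1$. As in [GZ], we use a triple cover of $\mathbf P^1$. By Riemann's existence theorem there is a degree $3$ map $f:C\to\mathbf P^1$ with polar divisor $3p$ and $2g+2$ further simple branch points. The curve $C$ has genus $g$. Take

$$L=\mathcal O_C(p),\qquad A=f\in H^0(L^4),\qquad B=f^2\in H^0(L^6).$$

All zeros of $A$ have order at most $3$, so these Weierstrass data are minimal. The section $D=f^3(4+27f)$ of $L^{12}$ does not vanish at $p$, so $F$ is smooth. The function $j=6912/(4+27f)$ has a zero of order exactly $3$ at $p$. The zeros of the modular function $j(\tau)$ also have order $3$, so the local period $\tau(t)$ has nonzero derivative at $p$. The Kodaira–Spencer class is therefore nonzero, and $\delta$ is injective by Theorem C.
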